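# Predicting the particle-wise dynamics near jamming from the contact forces, with error bounds at all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spheres released from a jammed packing move in ways that reflect its contact network. Simulations have found two variables, built from the contact directions, that correlate with the early motion of each particle and then lose their predictive power. We give a theory of this dynamics in the limit of vanishing distance to jamming. For overdamped hard or soft spheres, one static function of the network controls both the memory of the initial state and the mean squared displacement. The bounds are two-sided, hold at every time and system size, and have universal constants. The same function bounds the error of a parameter-free prediction for the full distribution of each particle's displacement relative to its neighbours. The prediction uses only the forces on that particle. Under an explicit static condition, its rank correlation with the mean of this displacement tends to one. We also prove that the sum of contact vectors is the exact short-time predictor, and bound the later decay of its correlation between two power laws.

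## 1 Introduction

How much of the motion of an amorphous solid is determined by its structure? The question is usually posed in the isoconfigurational ensemble, in which many trajectories start from one configuration [1]. For supercooled liquids, accurate answers come from machine learning [2], improved by including the position of each particle's cage [3,4]. These predictors are fitted to trajectories and carry no error bounds.

Díaz Hernández Rojas, Parisi and Ricci-Tersenghi [5] started instead from a jammed state, where the contacts are known exactly. With $\mathbf n_{ij}$ the unit vector from particle $j$ to particle $i$, and $q_i$ the number of contacts of $i$, they defined

$$\mathbf C_i=\sum_{j\in\partial i}\mathbf n_{ij},\qquad S_i=\tfrac12\left(|\mathbf C_i|^2-q_i\right).$$

In their simulations $\mathbf C_i$ correlates with the mean displacement and $S_i$ with the mobility. Both correlations decay slowly, along curves that collapse under a fitted rescaling. Including the force magnitudes made the predictions worse, and the normal modes appeared uninformative.

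The existing theory near jamming mostly concerns equilibrium. The configurations available to hard spheres form a simplex [6,7]. Their mean gaps are inversely proportional to the forces, which gives a logarithmic effective potential [8]. This potential has been extended to soft spheres [9], and its spectrum has been studied [10,11]. None of this controls the relaxation from the jammed configuration, which is far from typical: all its gaps are equal.

Our results are as follows. Section 2 defines a static function $\Xi(t)$. Section 3 shows that the exact short-time predictors are $\mathbf C_i$ and $-q_i$. Section 4 contains the main results. Theorem 2 bounds the dynamics above and below by $\Xi$ at all times. Theorem 3 predicts single-particle distributions from the local forces, with an error that vanishes as memory is lost. Theorem 4 gives the decay of the correlation with $\mathbf C_i$. Sections 5 and 6 discuss the results and their limits, and the proofs are in the appendices.

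## 2 Statics: quantities defined by the jammed state

Consider $N$ equal spheres in a periodic box in dimension $d\ge2$, with rattlers removed. Displacements $x=(\mathbf x_1,\dots,\mathbf x_N)$ with $\sum_i\mathbf x_i=0$ form a space of dimension $n=d(N-1)$. For a contact $a=(ij)$, put

$$(Rx)_a=R_a\cdot x=\mathbf n_{ij}\cdot(\mathbf x_i-\mathbf x_j).$$

Then $C=R^T\mathbf 1$ and $|R_a|^2=2$. For distinct contacts, $R_a\cdot R_b\le\frac12$. The coordination numbers, and hence $\|R\|$, are bounded in terms of $d$ alone.

As in [5], the packing is isostatic. It has $M=n+1$ contacts, $R$ is injective, and the forces $f_a>0$ span the kernel of $R^T$.

**The limit model.** For hard spheres we reduce the diameter by $\varepsilon\propto\phi_J-\phi$. For soft spheres with pair energy $(\text{overlap})^\nu$, $\nu>1$, we stay at $\phi_J$ and set $\varepsilon=T^{1/\nu}$. We measure lengths in units of $\varepsilon$ and energies in units of $T$. As $\varepsilon\to0$ at fixed $N$, pairs not in contact decouple and the gaps become linear [6,7]:

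$$h_a=h_0+(Rx)_a,\qquad U(x)=\sum_aV(h_a).$$

- For hard spheres, $h_0=1$, and $V$ is $0$ for $h\ge0$ and $+\infty$ otherwise.
- For soft spheres, $h_0=0$ and $V(h)=(-h)_+^\nu$.

All theorems below concern this model. Its equilibrium measure is $\pi\propto e^{-U}$.

**One contact.** Following [8,9], define the law of a gap held by a force $w>0$:

$$p_w(h)=e^{-V(h)-wh}/Z(w).$$

Its mean $\eta(w)$ is strictly decreasing, and we call its standard deviation $\sigma(w)$. We normalize the forces as $w_a=\mu f_a$, where $\mu$ is the unique solution of

$$\sum_aw_a\,[\eta(w_a)-h_0]=0. \tag{1}$$

Write $\eta_a=\eta(w_a)$ and $\sigma_a=\sigma(w_a)$. For hard spheres $w_a=f_a/\bar f$, with $\bar f$ the mean force, and $\eta_a=\sigma_a=1/w_a$.

Let $D(\cdot\|\cdot)$ denote relative entropy. The cost of moving the mean gap of contact $a$ to $y$ is $\psi_a(y)=D(p_{w'}\|p_{w_a})$, where $\eta(w')=y$. It is convex and vanishes at $\eta_a$. We set it to $+\infty$ if no such $w'$ exists.

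**The network.** Define

$$\Psi(z)=\sum_a\psi_a\big(h_0+(Rz)_a\big),\qquad H=R^T\operatorname{diag}(\sigma_a^{-2})R,$$

and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $H$. Our static function is $\Xi=\mathcal B+\mathcal N$, with

$$\mathcal B(t)=\min_z\Big[\Psi(z)+\frac{|z|^2}{2t}\Big],\qquad \mathcal N(t)=\sum_{k=1}^n\log\Big(1+\frac1{t\lambda_k}\Big). \tag{2}$$

Evaluating it takes one convex minimization and one determinant. The term $\mathcal B$ measures how far the mean gaps remain from equilibrium, and $\mathcal N$ counts the modes slower than $t$. For hard spheres, $\Psi(z)=-\sum_a\log[w_a(1+(Rz)_a)]$ and $H$ is the force-weighted Hessian of [5].

We also need

$$v=\sum_aw_a^2\sigma_a^2,\qquad \ell=\tfrac12\log(2\pi e\,v).$$

For hard spheres $v=M$, so $\ell$ is a logarithmic finite-size term.

## 3 Dynamics close to the jamming point

Every trajectory starts at $x=0$, and $\langle\cdot\rangle$ is the isoconfigurational average. We write $m(t)=\langle x(t)\rangle$ and $\Delta(t)=\langle|x(t)|^2\rangle/N$. There are two protocols.

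- *Newtonian hard spheres* start with standard Gaussian velocities and collide elastically. This is the molecular dynamics of [5].
- *Overdamped spheres* obey $dx=-\nabla U\,dt+\sqrt2\,dB$, where $B$ is Brownian motion, with normal reflection in the hard case. This is the small-step limit of the Monte Carlo dynamics of [5].

Neither contains a control parameter. At fixed $N$, the asymptotic collapse variables are therefore the physical mean squared displacement divided by $(\phi_J-\phi)^2$ or by $T^{2/\nu}$. The smaller exponents fitted in [5] should be read as effective ones.

The early motion can be computed explicitly.

**Theorem 1 (short times).**

(a) For Newtonian hard spheres, let $\alpha(t)=\mathbb E(\sqrt2\,t\xi-1)_+=e^{-(1/4+o(1))/t^2}$, with $\xi$ standard normal. For a fixed packing, as $t\to0$,

$$\mathbf m_i=\alpha\,\mathbf C_i,\qquad \langle|\mathbf x_i|^2\rangle=\frac nN t^2-\alpha\,q_i,$$

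up to errors of at most $e^{-(2/5-o(1))/t^2}$.

(b) For overdamped soft spheres, let $\gamma=\min(1,\nu-1)$ and

$$a_\nu=\frac{\nu\,8^{(\nu-1)/2}\,\Gamma(\frac\nu2)}{(\nu+1)\sqrt\pi},\qquad b_\nu=\frac{\nu\,8^{\nu/2}\,\Gamma(\frac{\nu+1}2)}{(\nu+2)\sqrt\pi}.$$

For $t\le1$, with $c$ depending only on $\nu$ and $d$,

$$\Big(\frac1N\sum_i\big|\mathbf m_i-a_\nu t^{(\nu+1)/2}\mathbf C_i\big|^2\Big)^{1/2}\le c\,t^{(\nu+1+\gamma\nu)/2},$$

$$\frac1N\sum_i\Big|\langle|\mathbf x_i|^2\rangle-\frac{2n}Nt+b_\nu t^{1+\nu/2}q_i\Big|\le c\,t^{1+(\nu+\gamma\nu)/2}.$$

Thus $\mathbf C_i$ is exact at leading order. Of the two terms in $S_i$, only $-q_i$ enters the mobility at that order.

## 4 Prediction and loss of memory

In this section the dynamics is overdamped, hard or soft, unless stated otherwise.

### 4.1 A static estimate at all times

Let $\rho_t$ be the law of $x(t)$. We measure the memory of the initial state by $\mathcal I(t)=D(\rho_t\|\pi)$.

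**Theorem 2.** For every isostatic packing and every $t>0$,

$$\frac{\Xi(t)-\ell-137}{70}\;\le\;\mathcal I(t)+\frac{N\Delta(t)}{2t}\;\le\;16\,\Xi(t)+12, \tag{3}$$

and $\mathcal I(t)\le4\,\Xi(t)+3$. More generally, for all $t,\tau>0$,

$$\Xi(\tau)\le70\Big[\mathcal I(t)+\frac{N\Delta(t)}{2\tau}\Big]+\ell+137. \tag{4}$$

No harmonic approximation is made. The constants do not depend on the size, the dimension, the forces or the interaction. Two consequences follow.

*Power laws transfer from statics to dynamics.* Suppose $c_1Mt^{-b}\le\Xi(t)\le c_2Mt^{-b}$ on $[t_0,t_1]$, with $0<b<1$ and $Mt_1^{-b}$ large compared with $|\ell|+1$. Then there is an $L$, depending only on $b$ and $c_2/c_1$, such that on $[Lt_0,t_1/L]$

$$\Delta(t)\asymp t^{1-b},\qquad \mathcal I(t)\asymp Mt^{-b}. \tag{5}$$

Here $\asymp$ denotes equality up to factors independent of $N$ and $t$. The upper bounds follow from (3). For the lower bound on $\Delta$, use (4) with $\tau=t/L$. For large $L$, the term $70\mathcal I(t)$ is less than half of $\Xi(\tau)$. For the lower bound on $\mathcal I$, take $\tau=Lt$. The term containing $\Delta$ is then $O(L^{-1}Mt^{-b})$, which is less than half of $\Xi(\tau)$.

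*There is an exact static criterion for loss of memory.* Take a sequence of packings with $N\to\infty$ and $\ell=o(M)$. The condition

$$\lim_{t\to\infty}\limsup_{N\to\infty}\Xi(t)/M=0 \tag{6}$$

holds if and only if the same is true of $\mathcal I(t)/M$. One direction is $\mathcal I\le4\Xi+3$. For the other, the origin minimizes the convex function $U$, so Itô's formula gives $N\Delta\le2nt$. Then (4) yields $\Xi(\tau)/M\le70\,\mathcal I(t)/M+70\,t/\tau+o(1)$, and we let $\tau\to\infty$ before $t\to\infty$.

### 4.2 The distribution of each particle's motion

Displacements are often measured relative to the neighbours to remove collective motion [12]. We use a version adapted to contacts:

$$\mathbf u_i=\sum_{j\in\partial i}\mathbf a_{ij}\,(h_{ij}-h_0),\qquad \mathbf a_{ij}=\Big(\sum_{k\in\partial i}\mathbf n_{ik}\mathbf n_{ik}^T\Big)^{-1}\mathbf n_{ij}.$$

The matrix is invertible because the packing is rigid. The vector $\mathbf u_i$ is the displacement of $i$ from the position that best preserves its initial gaps, in the least-squares sense. If the neighbours do not move, $\mathbf u_i=\mathbf x_i$.

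Our prediction is the random vector $\mathbf u_i^*$ obtained by drawing the gaps of particle $i$ independently from $p_{w_{ij}}$. Its mean, and a natural measure of its width, are

$$\bar{\mathbf u}_i=\sum_{j\in\partial i}\mathbf a_{ij}(\eta_{ij}-h_0),\qquad \Lambda_i=\sum_{j\in\partial i}|\mathbf a_{ij}|\,\sigma_{ij}. \tag{7}$$

For hard spheres, $\bar{\mathbf u}_i=\sum_j\mathbf a_{ij}(\bar f/f_{ij}-1)$. The error will be controlled by the static quantities

$$\delta(t)=\frac{4\Xi(t)+\ell+3}{M},\qquad \epsilon(t)=\sqrt{2\delta}+2\delta.$$

**Theorem 3.** For every isostatic packing and every $t>0$, with $d_{\rm TV}$ the total variation distance between laws,

$$\frac1N\sum_id_{\rm TV}\big(\mathbf u_i(t),\mathbf u_i^*\big)\le\sqrt{d\,\delta}+\frac2N,\qquad \frac1N\sum_i\frac{|\langle\mathbf u_i(t)\rangle-\bar{\mathbf u}_i|}{\Lambda_i}\le2d\,\epsilon. \tag{8}$$

Now consider a sequence of packings with $\ell=o(M)$ that satisfies (6). Suppose the empirical law of $\Lambda_i$ is tight, and that of one Cartesian component of $\bar{\mathbf u}_i$ converges to a law without atoms. Then the Spearman correlation between this component of $\bar{\mathbf u}_i$ and of $\langle\mathbf u_i(t)\rangle$ tends to $1$, as $N\to\infty$ and then $t\to\infty$.

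The order of limits matters: the prediction becomes accurate at times independent of $N$, without waiting for the whole system to equilibrate. The first bound in (8) covers every probability involving $\mathbf u_i$, including the distribution function of the relative mobility $|\mathbf u_i|^2$.

### 4.3 Decay of the correlation with the contact vectors

Let $K=C\cdot m/(|C||m|)$ be the Pearson correlation over all components, and let $A=|m|^2/N\le\Delta$. Since $C=R^T\mathbf1$, any dynamics obeys the sum rule

$$K\sqrt A=\frac\kappa M\sum_a\big(\langle h_a\rangle-h_0\big),\qquad \kappa=\frac{M}{|C|\sqrt N}. \tag{9}$$

The factor $\kappa$ is of order one when the $\mathbf C_i$ are. Put $g(\beta)=M^{-1}\sum_a[\eta(w_a+\beta)-h_0]$. Since $\eta$ decreases, (1) implies $g(0)>0$ unless all forces are equal. For hard spheres, $g(0)=\bar f\;\overline{1/f}-1$.

**Theorem 4.**

(a) For every $\beta>0$, $K\sqrt A\ge\kappa\,[g(\beta)-\delta/\beta]$.

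(b) Suppose that, for all $\beta>0$, the fraction of contacts with $w_a<\beta$ is at most $c_1\beta^{1+\theta}$, with $\theta>0$. Then for $A\ge1$,

$$K\le c\,\kappa\,(1+\delta)\,A^{-(1+\theta)/(6+2\theta)},$$

where $c$ depends only on $c_1$, $\theta$ and $d$. For hard spheres this holds with $\delta$ omitted and for any dynamics, including the Newtonian one.

(c) Keep in $C$ only the contacts with $\sigma_a\le L$, and define $K_L$ and $\kappa_L$ from this vector. Then

$$\Big|K_L\sqrt A-\frac{\kappa_L}M\sum_{a:\,\sigma_a\le L}(\eta_a-h_0)\Big|\le\kappa_L\,L\,\epsilon.$$

The hypothesis in (b) is the usual power law for weak forces [13]. It excludes a merely logarithmic decay of $K$ with $A$. Once $\delta$ is small, (a) shows that $K$ falls no faster than $\Delta^{-1/2}$. Part (c) gives the exponent $-1/2$ in $A$, with its amplitude, when the loosest contacts are left out. These results are consistent with the observation in [5], made for Spearman's coefficient, that losing one decade of correlation takes at least two decades of $\Delta$.

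## 5 Discussion

### 5.1 Contact vectors and contact forces

The two kinds of information apply at different times. Initially all gaps are equal, so only the directions matter (Theorem 1). Later each gap adjusts to its force, and the weakest contacts open the most. The relevant weight is then $\eta(w_a)$, of order $1/f_a$ for weak forces. The force variables tested in [5] give most weight to the strong contacts instead.

The decay of $K$ does not mean that local structure becomes irrelevant. By Theorems 3 and 4, it continues to determine the relative motion, while the growing collective displacement dilutes its correlation with the absolute motion.

### 5.2 Normal modes and earlier work

For hard spheres at the latest times, the absolute displacement is explicit as well. The equilibrium simplex [6–8] gives

$$m(\infty)=-H^{-1}Q,\qquad \mathbf Q_i=\sum_{j\in\partial i}w_{ij}^2\mathbf n_{ij},\qquad \operatorname{Cov}_\pi x=\frac M{M+1}H^{-1}. \tag{10}$$

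For overdamped dynamics, every coordinate of every particle has a mean within $\sqrt{2\mathcal I}+2\mathcal I$ equilibrium standard deviations of (10) (Appendix D). The mean displacement is thus a response to the load $-Q$. Its spread over many modes, seen in [5], is compatible with $H$ determining it.

The spectrum of $H$ also enters (3) at all times, although the motion is anharmonic. For hard spheres, the effective-medium theory of [10] predicts a density of states $\propto\omega^{-(1-\theta)/(3+\theta)}$, with $\theta\approx0.42$. This corresponds to $\mathcal N\propto Mt^{-(1+\theta)/(3+\theta)}$. If that prediction holds and $\mathcal B$ is at most of the same order, (5) gives $\Delta\asymp t^{2/(3+\theta)}$. We have not proved these two inputs.

Several ideas used here are borrowed. A barrier term plus a fluctuation term resembles the effective potential of [14]. Deducing local equilibrium from entropy bounds follows [15]. The Gaussian channel and the Jensen step in Appendix C are standard in information theory for log-concave laws [16]. To our knowledge, the two-sided estimate (3) and the finite-time bounds (8) are new.

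## 6 Conclusions and outlook

The contact network determines, up to universal constants, how memory and displacement evolve after release from jamming. It also predicts the distribution of each particle's motion relative to its neighbours, with a computable error. This supplies the distributional prediction left open in [5], in the cage-relative frame.

The results have four limits.

1. They concern the limit model. We do not estimate corrections from near contacts at finite $\varepsilon$.
2. Theorems 2 and 3 require overdamped dynamics, and their constants are not optimized.
3. Inequalities (3), (4) and (8) are unconditional, but we have not proved that typical packings satisfy (6). This can be tested without simulating any dynamics.
4. At intermediate times, we control the absolute displacement only through collective quantities.

Extending Theorem 3 to Newtonian dynamics is the natural next problem.

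## Appendix A: Proof of Theorem 1

**(a)** Let $\mathbf v$ be the initial velocity, $g_a=(-1-tR_a\cdot\mathbf v)_+$ and $x^1=t\mathbf v+\sum_ag_aR_a$.

For $a\ne b$ we have $|R_a+R_b|\le\sqrt5$. A point with gaps $h_a,h_b$ therefore lies at distance at least $(2-h_a-h_b)/\sqrt5$ from the origin. Its distance from wall $b$ is $|h_b|/\sqrt2$. A trajectory that hits wall $a$ and then wall $b$ thus has length at least

$$\frac{2-h_b}{\sqrt5}+\frac{h_b}{\sqrt2}\ge\frac2{\sqrt5},$$

where $h_b\ge0$ is evaluated at the first collision.

If $t|\mathbf v|<2/\sqrt5$, there is at most one collision, at most one $g_a$ is nonzero, and $x=x^1$. The complementary event has probability $e^{-(2/5+o(1))/t^2}$. On it, both $x$ and $x^1$ are $O(1+|\mathbf v|)$. We may therefore average $x^1$ and drop products $g_ag_b$ with $a\neq b$.

Since $\mathbb Eg_a=\alpha$, we have $\mathbb Ex^1=\alpha C$. Gaussian regression gives $\mathbb E[\mathbf v_i\cdot\mathbf n_{ij}\mid R_a\cdot\mathbf v]=\frac12R_a\cdot\mathbf v$. Each contact of $i$ then adds $\mathbb E[tR_a\cdot\mathbf v\,g_a+g_a^2]=-\alpha$ to the free mobility $nt^2/N$.

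**(b)** Let $F(x)=-\nabla U=\nu R^T(-Rx)_+^{\nu-1}$. Put $x^0=\sqrt2B$ and $x^1=x^0+\int_0^tF(x^0)\,ds$. Convexity gives $(x-x^1)\cdot(F(x)-F(x^1))\le0$, so

$$|x(t)-x^1(t)|\le\int_0^t|F(x^1)-F(x^0)|\,ds.$$

For $s\le1$, every $L^p$ norm of $(Rx^0)_a$ is $O(s^{1/2})$, and that of $(R(x^1-x^0))_a$ is $O(s^{(\nu+1)/2})$. These bounds are uniform in $N$ because the coordination is bounded. Using

$$|y_+^{\nu-1}-z_+^{\nu-1}|\le c\,|y-z|^\gamma(|y|+|z|)^{\nu-1-\gamma}$$

and Hölder's inequality, we obtain

$$\|x-x^1\|_{L^2}\le c\sqrt N\,t^{(\nu+1+\gamma\nu)/2}. \tag{11}$$

The gap $h=(Rx^0(s))_a$ is centred Gaussian with variance $4s$. Hence $\mathbb E(-h)_+^p=(8s)^{p/2}\Gamma(\frac{p+1}2)/(2\sqrt\pi)$. This gives $\mathbb Ex^1=a_\nu t^{(\nu+1)/2}C$, and the first bound follows from (11).

Independent increments and the regression used in (a) give, for $s\le t$,

$$\mathbb E[\mathbf x_i^0(t)\cdot\mathbf F_i(x^0(s))]=-\tfrac\nu2\,q_i\,\mathbb E(-h)_+^\nu.$$

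Therefore $\mathbb E|\mathbf x_i^1|^2=2nt/N-b_\nu t^{1+\nu/2}q_i+O(t^{\nu+1})$. Replacing $x^1$ by $x$ costs at most $\|x-x^1\|_{L^2}\|x+x^1\|_{L^2}$ in the sum over particles. The second factor is $O(\sqrt{Nt})$, which proves the second bound. ∎

## Appendix B: Comparison with independent gaps

We use the following published facts.

- **F1.** A centred real log-concave variable satisfies $|\mathbb EX^3|\le2(\mathbb EX^2)^{3/2}$ [17, Lemma 2].
- **F2.** A log-concave density on $\mathbb R$ with variance $\sigma^2$ is at most $1/\sigma$ [18, Lemma 5.5].
- **F3.** For independent real variables with densities at most $1$, every $k$-dimensional orthogonal projection has density at most $2^{k/2}$ [19, Theorem 1.1].
- **F4.** Marginals of log-concave functions are log-concave [20].
- **F5.** For log-concave $\pi$, including reflecting boundaries, $\mathcal I$ is nonincreasing and $\frac12\frac d{dt}W_2^2(\rho_t,\varrho)\le D(\varrho\|\pi)-\mathcal I(t)$ for almost every $t$ [21]. Here $W_2$ is the Wasserstein distance and $\varrho$ is any law with finite second moment.

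We write $\operatorname{Ent}$ for differential entropy. At fixed covariance it is largest for a Gaussian.

**Lemma 1.** Let $p$ be one of the $p_w$, or a compactly supported log-concave density, with mean $\eta$ and standard deviation $\sigma$. Let $p'$ be its exponential tilt with mean $\eta'$ and standard deviation $\sigma'$. Put $r=|\eta'-\eta|/\sigma$. Then $\sigma'\le(1+r)\sigma$, and every law $\varrho$ with mean $\eta'$ satisfies

$$D(\varrho\|p)\ge D(p'\|p)\ge r-\log(1+r).$$

Moreover, $r-\log(1+r)\le D$ implies $r\le\sqrt{2D}+2D$.

*Proof.* Along the tilted family, $d\sigma'/d\eta'$ is half the skewness. By F1 its modulus is at most $1$, which proves the first claim. Since $\log(p'/p)$ is affine, $D(\varrho\|p)=D(\varrho\|p')+D(p'\|p)$. As a function of $\eta'$, the last term vanishes to first order at $\eta$ and has second derivative $\sigma'^{-2}$. It is therefore at least $\int_0^r(r-s)(1+s)^{-2}ds=r-\log(1+r)$. The final claim follows from $r-\log(1+r)\ge r^2/(2+2r)$. ∎

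Let $P=\prod_ap_{w_a}$ on $\mathbb R^M$. Choose any contact $a_0$, with coordinate vector $\mathbf 1_{a_0}$, and introduce coordinates $(x,\omega)$ by

$$h=h_0\mathbf1+Rx+\frac\omega{w_{a_0}}\mathbf 1_{a_0},\qquad\text{so that}\quad\omega=\sum_aw_a(h_a-h_0). \tag{12}$$

Let $p(x,\omega)$ be the density of $P$ in these coordinates, and $\chi$ the density of $\omega$. Both are log-concave, and $p(x,0)=\chi(0)\pi(x)$.

By (1), $\omega$ has mean $0$, and its variance is $v$. Jensen's inequality gives $\log\chi(0)\ge-\operatorname{Ent}(\omega)\ge-\ell$. With F2,

$$e^{-\ell}\le\chi(0)\le v^{-1/2}. \tag{13}$$

**Lemma 2.** Let $x$ have law $\varrho$ and mean $z$. Let $\tilde\varrho$ be the law of (12) when $\omega$ is an independent exponential variable of mean $1$. Then

$$D(\tilde\varrho\|P)\le D(\varrho\|\pi)+\ell,\qquad \Psi(z)\le D(\varrho\|\pi)+\ell.$$

*Proof.* Since $V$ is nonincreasing, $p(x,\omega)\ge p(x,0)e^{-\omega}$ for $\omega\ge0$. Together with (13), this gives the first inequality.

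By (1), some contact has $h_0+(Rz)_a\ge\eta_a$. Take it as $a_0$. Passing from $\varrho$ to $\tilde\varrho$ raises its mean gap, which raises $\psi_{a_0}$, and leaves the other gaps unchanged. Relative entropy with respect to a product measure is at least the sum of the marginal relative entropies. Lemma 1 then gives $\Psi(z)\le D(\tilde\varrho\|P)$. ∎

## Appendix C: Proof of Theorem 2

Define

$$\mathcal F(t)=\min_\varrho\Big[D(\varrho\|\pi)+\frac{\mathbb E_\varrho|x|^2}{2t}\Big]=-\log\int e^{-|x|^2/2t}\,d\pi.$$

**Step 1: reduction to statics.** Integrate F5 from $0$ to $t$, with $\varrho$ the minimizer. This gives

$$\mathcal I(t)+\frac{W_2^2(\rho_t,\varrho)}{2t}\le\mathcal F(t).$$

The triangle inequality gives $N\Delta\le2W_2^2(\rho_t,\varrho)+2\mathbb E_\varrho|x|^2$. Hence $\mathcal I\le\mathcal F$ and $\mathcal I+N\Delta/2t\le4\mathcal F$. Both upper bounds will follow from $\mathcal F\le4\Xi+3$.

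**Step 2: a trial measure.** By F4, the function

$$G(y,\omega)=-\log\int p(x,\omega)\,e^{-|x-y|^2/2t}\,dx$$

is convex. By (13), $\mathcal F\le G(0,0)-\frac12\log v$.

Let $z$ be the minimizer in (2). Let $P'$ be the product of the tilted laws with means $h_0+(Rz)_a$, and let $\sigma'_a$ be their standard deviations. Then $D(P'\|P)=\Psi(z)$.

Draw $(X,\Omega)$ from $P'$ in the coordinates (12). Its mean is $(z,0)$, and $\operatorname{Var}\Omega=v'=\sum_aw_a^2\sigma_a'^2$. The $x$-block of its inverse covariance is $H'=R^T\operatorname{diag}(\sigma_a'^{-2})R$. Linear regression therefore gives

$$X=z+\mathbf c\,\Omega+\tilde X,$$

where $\mathbf c$ is a fixed vector and $\tilde X$ is centred with covariance $\Sigma=H'^{-1}$.

With $\xi$ an independent standard Gaussian vector, set

$$Y=\tilde X+\sqrt t\,\xi,\qquad W=\mathbf c\,\Omega+\Sigma(\Sigma+t)^{-1}Y.$$

The pair $(W,\Omega)$ is centred, so convexity gives $G(0,0)\le\mathbb E\,G(W,\Omega)$. Bound $G(W,\Omega)$ by the Gibbs variational principle, using the conditional law of $X$ given $(Y,\Omega)$ as trial law. Averaging yields

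$$G(0,0)\le\Psi(z)+\operatorname{Ent}(\Omega)+I(X;Y\mid\Omega)+\frac{\mathbb E|X-W|^2}{2t},$$

where $I$ is mutual information.

Put $\mathcal L(H')=\log\det(1+(tH')^{-1})$. The last three terms satisfy

$$\operatorname{Ent}(\Omega)\le\tfrac12\log(2\pi e\,v'),$$

$$I(X;Y\mid\Omega)\le\operatorname{Ent}(Y)-\operatorname{Ent}(\sqrt t\,\xi)\le\tfrac12\mathcal L(H'),$$

$$\mathbb E|X-W|^2=|z|^2+t\operatorname{tr}[\Sigma(\Sigma+t)^{-1}]\le|z|^2+t\,\mathcal L(H').$$

Consequently

$$\mathcal F\le\mathcal B+\mathcal L(H')+\tfrac12\log(2\pi e\,v'/v). \tag{14}$$

**Step 3: return to the fixed Hessian.** Let $r_a=|h_0+(Rz)_a-\eta_a|/\sigma_a$ and $k_a=\max\{1,(1+r_a)^2/4\}$. Lemma 1 gives $\sigma_a'^2\le4k_a\sigma_a^2$.

The function $r-3\log(1+r)+\log4$ has its minimum at $r=2$, where it is positive. Thus $\log k_a\le r_a-\log(1+r_a)$, and Lemma 1 gives $\sum_a\log k_a\le\Psi(z)\le\mathcal B$.

The function $\mathcal L(H)=\log\det(H+1/t)-\log\det H$ decreases in the matrix order. Dividing one bond stiffness by $k\ge1$ cannot increase the first determinant. It divides the second by at most $k$, because that determinant is affine in the stiffness with nonnegative coefficients. Doing this for each bond gives

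$$\mathcal L(H')\le\mathcal L(H/4)+\sum_a\log k_a\le4\mathcal N+\mathcal B.$$

Also $v'/v\le4\max_ak_a\le4e^{\mathcal B}$. Inserting both bounds in (14),

$$\mathcal F\le\tfrac52\mathcal B+4\mathcal N+\tfrac12\log(8\pi e)\le4\Xi+3.$$

**Step 4: the lower bound.** Put $\mathcal J=\mathcal I(t)+N\Delta(t)/2\tau$. Taking $z=m(t)$ in (2) and using Lemma 2 gives

$$\mathcal B(\tau)\le\mathcal J+\ell. \tag{15}$$

Let $e_k$ be orthonormal eigenvectors of $H$, and set $\tilde R=\operatorname{diag}(\sigma_a^{-1})R$. The vectors $\tilde Re_k/\sqrt{\lambda_k}$, together with $(w_a\sigma_a/\sqrt v)_a$, are orthonormal in $\mathbb R^M$. Under $P$, the variables $h_a/\sigma_a$ are independent, with densities at most $1$ by F2.

Project these variables on the last vector and on any $j$ of the others. By F3, the joint density is at most $2^{(j+1)/2}$. The projection on the last vector is $\omega/\sqrt v$ plus a constant. By (13), its density at $\omega=0$ is at least $(2\pi e)^{-1/2}$.

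Conditioning on $\omega=0$ produces $\pi$. Under $\pi$, any $j$ of the variables $\sqrt{\lambda_k}\,e_k\cdot x$ therefore have joint density at most $2^{j/2}\sqrt{4\pi e}$.

Let $s_k$ be the variance of $e_k\cdot x$ under $\rho_t$, and put $\tau_k=1/(4\pi e\lambda_k)$. Select the modes with $s_k<\tau_k$. Their joint entropy under $\rho_t$ is at most $\frac12\sum\log(2\pi e\lambda_ks_k)$. Projection decreases relative entropy, and $\frac12\log(4\pi e)<2$, so

$$\mathcal I(t)\ge\tfrac12\sum_k\log_+(\tau_k/s_k)-2.$$

Also $N\Delta\ge\sum_ks_k$. The minimum over $s>0$ of $\log_+(\tau_k/s)+s/\tau$ is $\tau_k/\tau$ if $\tau_k\le\tau$, and $1+\log(\tau_k/\tau)$ otherwise. In both cases it is at least $\log(1+\tau_k/\tau)$. By concavity of the logarithm,

$$\mathcal J+2\ge\tfrac12\sum_k\log(1+\tau_k/\tau)\ge\frac{\mathcal N(\tau)}{8\pi e}.$$

Since $8\pi e<68.4$, combining this with (15) proves (4). Setting $\tau=t$ completes (3). ∎

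## Appendix D: Consequences for individual particles

Theorem 2 and Lemma 2 give

$$D(\tilde\rho_t\|P)\le M\delta,\qquad \sum_a\psi_a(\langle h_a\rangle)\le M\delta.$$

Put $r_a=|\langle h_a\rangle-\eta_a|/\sigma_a$. Lemma 1 and the convexity of $r-\log(1+r)$ imply

$$\frac1M\sum_ar_a\le\epsilon. \tag{16}$$

**Proof of Theorem 3.** Let $D_i$ be the relative entropy of the gaps of particle $i$ under $\tilde\rho_t$, with respect to their product law. Each contact belongs to two particles. Shearer's inequality for a product reference measure [22] therefore gives $\sum_iD_i\le2M\delta$.

Except for the two particles on contact $a_0$, these gaps have their true law. Pinsker's inequality then bounds the distance in (8) by $\sqrt{D_i/2}$. Averaging and using $M\le dN$ proves the first bound.

For the second, $|\langle\mathbf u_i\rangle-\bar{\mathbf u}_i|\le\Lambda_i\sum_jr_{ij}$. Sum over $i$ and apply (16).

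Under the assumptions of the last statement, $\epsilon\to0$ in the stated order of limits. By tightness, the prediction error is below any fixed threshold for all but a vanishing fraction of particles. The limiting distribution function is uniformly continuous, so the two ranks of these particles differ by $o(N)$. Spearman's coefficient therefore tends to $1$. ∎

**Proof of Theorem 4.** For every $w'>0$, convexity of $\log Z$ gives

$$\psi_a(y)\ge(w_a-w')y+\log Z(w_a)-\log Z(w').$$

Take $w'=w_a\pm\beta$, and recall that $(\log Z)'=-\eta$ with $\eta$ decreasing. This yields

$$\eta(w_a+\beta)-\frac{\psi_a(y)}\beta\le y\le\eta(w_a-\beta)+\frac{\psi_a(y)}\beta, \tag{17}$$

where the right inequality requires $w_a>\beta$. Summing the left inequality at $y=\langle h_a\rangle$ and using (9) proves (a).

For (b), note that $\eta(w)\le1/w$, because $p_w$ conditioned on $h>0$ is exponential. The hypothesis gives $\sum_a1/w_a\le(1+c_1/\theta)M$. By (17), the contacts with $w_a\ge2\beta$ contribute at most $cM+M\delta/\beta$ to the sum in (9).

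For hard spheres under any dynamics, these contacts contribute at most $M/2\beta$, because $h_a\ge0$ and $\sum_aw_ah_a=M$.

By Cauchy–Schwarz, the remaining contacts contribute at most

$$\sqrt{c_1(2\beta)^{1+\theta}M}\;\|R\|\sqrt{NA}.$$

Choosing $\beta=A^{-1/(3+\theta)}$ proves (b). Part (c) follows from (16) and from (9) restricted to the retained contacts. ∎

**Derivation of (10).** Under $\pi$, the vector $(w_ah_a)_a$ is uniform on the simplex with coordinate sum $M$. Its mean is $\mathbf1$ and its covariance is $\frac M{M+1}(1-\mathbf1\mathbf1^T/M)$.

For hard spheres $\tilde R=\operatorname{diag}(w_a)R$, so $\tilde R^T\mathbf1=0$ and

$$x=H^{-1}\tilde R^T\,(w_ah_a-w_a)_a.$$

Taking the mean and covariance gives (10). The finite-time error bound in Section 5.2 is Lemma 1 applied to the marginal of one coordinate under $\pi$, which is log-concave by F4. ∎

## References

1. A. Widmer-Cooper, P. Harrowell and H. Fynewever, *Phys. Rev. Lett.* **93**, 135701 (2004).
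2. V. Bapst et al., *Nat. Phys.* **16**, 448 (2020).
3. R. M. Alkemade, F. Smallenburg and L. Filion, arXiv:2301.13106.
4. *Enhancing the prediction of glass dynamics by incorporating the direction of deviation from equilibrium positions*, arXiv:2407.06111.
5. R. Díaz Hernández Rojas, G. Parisi and F. Ricci-Tersenghi, arXiv:1911.07126; see also R. Díaz Hernández Rojas, thesis, arXiv:2107.03939.
6. Z. W. Salsburg and W. W. Wood, *J. Chem. Phys.* **37**, 798 (1962).
7. A. Donev, S. Torquato and F. H. Stillinger, *Phys. Rev. E* **71**, 011105 (2005).
8. C. Brito and M. Wyart, arXiv:cond-mat/0512197 and arXiv:0903.0148.
9. E. DeGiuli, E. Lerner and M. Wyart, arXiv:1501.06995.
10. E. DeGiuli, E. Lerner, C. Brito and M. Wyart, *PNAS* **111**, 17054 (2014).
11. F. Arceri and E. I. Corwin, arXiv:1912.05697.
12. S. Mazoyer, F. Ebert, G. Maret and P. Keim, *EPL* **88**, 66004 (2009).
13. P. Charbonneau, E. I. Corwin, G. Parisi and F. Zamponi, *Phys. Rev. Lett.* **114**, 125504 (2015).
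14. A. Altieri, S. Franz and G. Parisi, *J. Stat. Mech.* 093301 (2016).
15. M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, *Commun. Math. Phys.* **118**, 31 (1988).
16. S. Bobkov and M. Madiman, arXiv:1006.2883; A. Marsiglietti and V. Kostina, arXiv:1704.07766.
17. S. Bubeck and R. Eldan, arXiv:1412.1587.
18. L. Lovász and S. Vempala, *Random Struct. Algorithms* **30**, 307 (2007).
19. G. Livshyts, G. Paouris and P. Pivovarov, arXiv:1507.07949.
20. A. Prékopa, *Acta Sci. Math. (Szeged)* **34**, 335 (1973).
21. L. Ambrosio, G. Savaré and L. Zambotti, *Probab. Theory Relat. Fields* **145**, 517 (2009).
22. M. Madiman and P. Tetali, *IEEE Trans. Inf. Theory* **56**, 2699 (2010).
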